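\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\XL}{\bar{X}_\Lambda}
\newcommand{\XG}{\bar{X}_\Gamma}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}

\title{Topological conjugacy of higher rank Markov shifts and strong shift equivalence of $k$-graphs}
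\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite $k$-graph $\Lambda$ without sinks or sources, the two-sided infinite paths of $\Lambda$ form a $\Z^k$-shift of finite type. We define strong shift equivalence of $k$-graphs by means of $k$-graphs which are bipartite in one colour, and prove that it is equivalent to topological conjugacy of these shifts. Every conjugacy, one-sided or two-sided, decomposes into splittings and amalgamations in a single colour. This extends Williams' theorems to all ranks. We also show that for $k\ge 2$ no family of local moves can generate conjugacy. For each odd prime $p$ there is a $k$-graph with one vertex such that the numbers of vertices occurring in its conjugacy class are exactly the powers of $p$.
\end{abstract}

\section{Introduction and Preliminaries}

Let $\Lambda$ be a $k$-graph in the sense of A. Kumjian and D. Pask \cite{KP1}. It is a countable category with a degree functor $d:\Lambda\to\Zp^k$ such that each $\lambda$ with $d(\lambda)=m+n$ factors uniquely as $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We put $\Lambda^n=d^{-1}(n)$. The elements of $\Lambda^0$ are the vertices, and those of $\Lambda^{e_i}$ are the edges of colour $i$. For $0\le m\le n\le d(\lambda)$, the segment of $\lambda$ from $m$ to $n$ is written $\lambda(m,n)$. The range $r(\lambda)$ is the vertex at $0$ and the source $s(\lambda)$ is the vertex at $d(\lambda)$. \emph{We always assume that $\Lambda^0\neq\emptyset$, that each $\Lambda^n$ is finite, and that $v\Lambda^n$ and $\Lambda^nv$ are nonempty for all $v\in\Lambda^0$ and $n\in\Zp^k$.} The coordinate matrices $A_i(v,w)=|v\Lambda^{e_i}w|$ commute with each other.

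Let $\XL$ be the space of families $x=(x(m,n))_{m\le n\in\Z^k}$ such that
\[
x(m,n)\in\Lambda^{n-m},\qquad x(l,m)\,x(m,n)=x(l,n),
\]
with the product topology. We write $x(n)$ for the vertex $x(n,n)$. The group $\Z^k$ acts by $(\sigma^ax)(m,n)=x(m+a,n+a)$, and $(\XL,\sigma)$ is the two-sided shift of $\Lambda$ (\cite{KP2}). The one-sided shift $(X_\Lambda,\sigma)$ is defined in the same way with $\Zp^k$ in place of $\Z^k$. A topological conjugacy is a homeomorphism which commutes with all the shifts $\sigma^a$. For $k=1$ these systems are the topological Markov shifts.

In \cite{Williams}, R. F. Williams classified topological Markov shifts by graph moves. Every conjugacy is a composition of state splittings and their inverses, and two shifts are conjugate exactly when their matrices are joined by a chain of relations $A=CD$, $B=DC$. Such a relation is encoded by the bipartite graph with matrix
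$\left[\begin{smallmatrix}0&C\\ D&0\end{smallmatrix}\right]$ (cf.\ \cite{Nasu1}). Splittings of a single vertex into two suffice.

The search for corresponding moves on $k$-graphs was begun by Eckhardt, Fieldhouse, Gent, Gillaspy, Gonzales and Pask \cite{EFG}, who defined in-splitting of a $k$-graph at a vertex. Brooker, Ganesan, Gillaspy, Lin, Pask and Plavnik \cite{BGG} proved that, for $k=2$, this move induces a conjugacy. Amann, Gallagher, Norton and Ruiz \cite{AGNR} introduced a move of out-splitting type which preserves equivariant Morita equivalence. For general $\Z^2$-shifts of finite type there is a decomposition theorem of Johnson--Madden \cite{JM} and Aso \cite{Aso}, stated in terms of Nasu's textile systems \cite{Nasu2}. Its intermediate textile systems need not come from $2$-graphs, and its splittings differ from those of \cite{EFG} (see \cite{BGG}). To our knowledge the converse problem has remained open for every $k\ge2$: to find moves within the class of $k$-graphs which generate conjugacy, and to decide whether splittings at a vertex suffice. We settle both parts of it.

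In the first part of the paper, we will define in-splitting and out-splitting of a $k$-graph \emph{in one colour}. We will call two $k$-graphs elementary equivalent if they are the two halves of a $k$-graph which is bipartite in one colour. The equivalence relation so generated is called strong shift equivalence.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro1}
For $k$-graphs $\Lambda$ and $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $(\XL,\sigma)$ and $(\XG,\sigma)$ are topologically conjugate.
\item $\Lambda$ and $\Gamma$ are strong shift equivalent.
\item Up to isomorphism, one and the same $k$-graph is obtained from $\Lambda$ and from $\Gamma$ by finitely many in-splittings and out-splittings, each in one colour.
\end{enumerate}
Moreover every conjugacy is a composition of splitting codes, their inverses, and maps induced by isomorphisms of $k$-graphs.
\end{theorem}

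For the one-sided shifts the same holds with in-splittings alone (Theorem \ref{thm:onesided}). Every one of the $k$ colours is needed (Proposition \ref{prop:colours}). The proof follows the plan of Williams' proof in the form given by J. B. Wagoner \cite{Wagoner}, in which one interpolates between two Markov partitions.

A splitting in one colour may split many vertices at once, each into many pieces. In the second part of the paper, we will show that this cannot be avoided in rank two and higher.

\begin{theorem}[Theorem \ref{thm:rigid} and Corollary \ref{cor:nolocal}]
Let $k\ge2$. For each odd prime $p$ there is a $k$-graph $\Lambda$ with one vertex such that
\[
\{\,|\Gamma^0| \;:\; (\XG,\sigma)\text{ is conjugate to }(\XL,\sigma)\,\}=\{1,p,p^2,\dots\}.
\]
Hence no family of conjugacy preserving moves which change the number of vertices by a bounded factor generates conjugacy. In particular, the in-splitting of \cite{EFG} and its opposite move do not generate it.
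\end{theorem}

In the third part of the paper, we will show that an elementary equivalence realizes the two $k$-graph $C^*$-algebras as complementary full corners. Together with a theorem of T. M. Carlsen and J. Rout \cite{CR}, Theorem \ref{thm:intro1} then classifies the stabilized algebras, with their diagonals and gauge actions, by moves (Corollary \ref{cor:cstar}). We make no claim about Morita equivalence without this additional structure.

\medskip

We close this section with notation and some elementary facts. We denote by $\Zp$ the nonnegative integers, by $e_1,\dots,e_k$ the standard basis of $\Z^k$, and put $\one=e_1+\dots+e_k$. By unique factorization, the map $x\mapsto(x(j\one,(j+1)\one))_{j\in\Z}$ identifies $(\XL,\sigma^{\one})$ with the edge shift of the matrix $A_1\cdots A_k$. Hence $\XL$ is compact, and each $\lambda\in\Lambda$ occurs at any prescribed position in some point of $\XL$. If $x(0)=y(0)$, there is a unique point $[x,y]\in\XL$ such that
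\[
[x,y](m,0)=x(m,0)\quad(m\le0),\qquad [x,y](0,n)=y(0,n)\quad(n\ge0).
\]
If moreover $x(-a,b)=y(-a,b)$ for some $a,b\in\Zp^k$, then $z=[x,y]$ satisfies
\begin{equation}\label{eq:splice}
z(m,b)=x(m,b)\quad(m\le b),\qquad z(-a,n)=y(-a,n)\quad(n\ge-a).
\end{equation}
Indeed $z(m,b)=x(m,0)y(0,b)=x(m,b)$ for $m\le0$, the general case follows by restriction, and the second equality is symmetric. The opposite category $\Lambda^{\mathrm{op}}$ is again a $k$-graph. Its two-sided paths are those of $\Lambda$ read through $n\mapsto-n$.

\section{Splittings and strong shift equivalence for $k$-graphs}

We fix a colour $i\in\{1,\dots,k\}$.

\begin{definition}\label{def:partition}
An \emph{in-partition of $\Lambda$ in colour $i$} is an equivalence relation $\sim$ on $\Lambda^{e_i}$ such that, whenever $\alpha\sim\beta$,
\begin{enumerate}
\item $r(\alpha)=r(\beta)$, and
\item $(\zeta\alpha)(0,e_i)\sim(\zeta\beta)(0,e_i)$ for every edge $\zeta$ of colour $j\ne i$ with $s(\zeta)=r(\alpha)$.
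\end{enumerate}
\end{definition}

Let $W=\Lambda^{e_i}/\!\sim$ and put $r([\alpha])=r(\alpha)$. For a composable product $\lambda\mu\alpha$, unique factorization gives
\begin{equation}\label{eq:transport}
(\lambda\mu\alpha)(0,e_i)=\bigl(\lambda\,(\mu\alpha)(0,e_i)\bigr)(0,e_i).
\end{equation}
Condition (ii) is trivially true for an edge $\zeta$ of colour $i$. By \eqref{eq:transport} and induction it therefore holds for every path in place of $\zeta$. So we may define
\[
\lambda\cdot[\alpha]=[(\lambda\alpha)(0,e_i)]\qquad\text{when } s(\lambda)=r(\alpha),
\]
and we have $(\lambda\mu)\cdot\xi=\lambda\cdot(\mu\cdot\xi)$ for $\xi\in W$. If $d(\lambda)_i\ge1$, then $\lambda\cdot\xi=[\lambda(0,e_i)]$.

The \emph{in-splitting} of $\Lambda$ by $\sim$ is
\[
\Lambda_\sim=\{(\lambda,\xi)\in\Lambda\times W : s(\lambda)=r(\xi)\}
\]
with vertex set $W$ and
\[
d(\lambda,\xi)=d(\lambda),\quad s(\lambda,\xi)=\xi,\quad r(\lambda,\xi)=\lambda\cdot\xi,\quad
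(\lambda,\mu\cdot\xi)(\mu,\xi)=(\lambda\mu,\xi).
\]

\begin{lemma}\label{lem:split}
$\Lambda_\sim$ is a $k$-graph. The formula
\[
\kappa(x)(m,n)=\bigl(x(m,n),[x(n,n+e_i)]\bigr)
\]
defines topological conjugacies $\XL\to\bar X_{\Lambda_\sim}$ and $X_\Lambda\to X_{\Lambda_\sim}$.
\end{lemma}

\begin{proof}
The factorizations of $(\nu,\xi)$ are exactly the products $(\lambda,\mu\cdot\xi)(\mu,\xi)$ with $\nu=\lambda\mu$, so unique factorization holds. Each $\xi$ is the source of a path of any degree $n$, because $r(\xi)$ is. Given $\alpha\in\Lambda^{e_i}$, extend it to a path of degree $n+e_i$ and write this path as $\lambda\beta$ with $d(\lambda)=n$. Then $(\lambda,[\beta])$ has range $[\alpha]$.

We have $x(m,n)\cdot[x(n,n+e_i)]=[x(m,m+e_i)]$, so $\kappa(x)$ is an infinite path of $\Lambda_\sim$. The map $\kappa$ is continuous, injective and equivariant. Let $y$ be an infinite path of $\Lambda_\sim$ and let $x$ be its first coordinate. The range of $y(n,n+e_i)$ is $[x(n,n+e_i)]$. Hence $y(n)=[x(n,n+e_i)]$ for all $n$, and $y=\kappa(x)$.
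\end{proof}

An \emph{out-splitting} of $\Lambda$ in colour $i$ is the opposite of an in-splitting of $\Lambda^{\mathrm{op}}$ in colour $i$. It gives a conjugacy of the two-sided shifts by
\[
\kappa(x)(m,n)=\bigl([x(m-e_i,m)],x(m,n)\bigr).
\]
In both cases we call $\kappa$ the \emph{splitting code}.

\begin{remark}\label{rem:EFG}
For $k=1$, condition (ii) of Definition \ref{def:partition} is empty and we recover Williams' splittings. The in-splitting of \cite[Section 3]{EFG} starts from a partition $\mathcal E_1\cup\mathcal E_2$ of the edges of \emph{all} colours with range $v$. Two edges $\zeta,\alpha'$ with range $v$ are required to lie in the same part whenever $\zeta\alpha=\alpha'\zeta'$ for some edges $\alpha,\zeta'$. Call two edges of colour $i$ equivalent if they have the same range and, when this range is $v$, lie in the same part. This is an in-partition, and $\Lambda_\sim$ is the $k$-graph constructed in \cite{EFG}. So that move is a special case of ours. It adds exactly one vertex.
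\end{remark}

A $k$-graph $Z$ is \emph{bipartite in colour $i$} if its vertex set is a disjoint union $V\sqcup W$ such that each edge of colour $i$ has one end in $V$ and one in $W$, while each edge of another colour has both ends in the same part. A path $z$ then has both ends in the same part exactly when $d(z)_i$ is even. Let $Z_V$ be the category of paths with both ends in $V$, with the degree obtained from $d$ by halving the $i$th coordinate. It is a $k$-graph, and so is $Z_W$.

\begin{definition}\label{def:SSE}
Two $k$-graphs $\Lambda$ and $\Gamma$ are \emph{elementary equivalent in colour $i$} if $\Lambda\cong Z_V$ and $\Gamma\cong Z_W$ for some $k$-graph $Z$ which is bipartite in colour $i$. They are \emph{strong shift equivalent} if they are joined by a finite chain of elementary equivalences, in arbitrary colours.
\end{definition}

Let $A_j$ and $B_j$ be the coordinate matrices of $Z_V$ and $Z_W$. Those of $Z$ are
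$\left[\begin{smallmatrix}0&C\\ D&0\end{smallmatrix}\right]$ in colour $i$ and
$\left[\begin{smallmatrix}A_j&0\\ 0&B_j\end{smallmatrix}\right]$ in the colours $j\neq i$. Since they commute, we have
\begin{equation}\label{eq:matrices}
A_i=CD,\quad B_i=DC,\qquad A_jC=CB_j,\quad DA_j=B_jD\quad(j\ne i).
\end{equation}
For $k=1$, Definition \ref{def:SSE} is the usual one.

\begin{proposition}\label{prop:EEconj}
Elementary equivalent $k$-graphs have conjugate two-sided shifts.
\end{proposition}

\begin{proof}
Let $Z$ be bipartite in colour $i$, and put $\hat n=n+n_ie_i$ for $n\in\Z^k$. Let $Y_V=\{y\in\bar X_Z: y(0)\in V\}$ and define
\[
\pi_V:Y_V\to\bar X_{Z_V},\qquad \pi_V(y)(m,n)=y(\hat m,\hat n).
\]
The boxes $[-j\hat\one,j\hat\one]$ exhaust $\Z^k$, and any compatible family of paths on these boxes defines a unique infinite path. Hence $\pi_V$ is a homeomorphism. It satisfies $\pi_V\circ\sigma^{\hat n}=\sigma^n\circ\pi_V$. The same holds for $W$. As $\sigma^{e_i}$ maps $Y_V$ onto $Y_W$, the map $\pi_W\circ\sigma^{e_i}\circ\pi_V^{-1}$ is a conjugacy.
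\end{proof}

\begin{proposition}\label{prop:splitEE}
An in-splitting or out-splitting of $\Lambda$ in colour $i$ is elementary equivalent to $\Lambda$ in colour $i$.
\end{proposition}

\begin{proof}
By passing to opposite graphs, it is enough to treat an in-splitting $\Lambda_\sim$. Put $V=\Lambda^0$ and $W=\Lambda^{e_i}/\!\sim$. For $v\in V$ set $t(v)=0$ and $\bar v=v$. For $v\in W$ set $t(v)=1$ and $\bar v=r(v)$. We extend the dot notation by putting $\lambda\cdot s(\lambda)=[\lambda(0,e_i)]$ when $d(\lambda)_i\ge1$. The identity
\begin{equation}\label{eq:assoc}
(\lambda\mu)\cdot w=\lambda\cdot(\mu\cdot w)
\end{equation}
then holds for all $w\in V\sqcup W$ for which $\mu\cdot w$ is defined.

Let $Z$ be the set of triples $(u,\lambda,v)$ with $u,v\in V\sqcup W$, $r(\lambda)=\bar u$ and $s(\lambda)=\bar v$, subject to the following condition: if $u\in W$, then $\lambda\cdot v$ is defined and equals $u$. Give this triple the range $u$, the source $v$ and the degree
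\[
d(\lambda)+\bigl(d(\lambda)_i+t(v)-t(u)\bigr)e_i\in\Zp^k .
\]
Put $(u,\lambda,v)(v,\mu,w)=(u,\lambda\mu,w)$. To see that the product lies in $Z$, let $u\in W$. If $d(\lambda)_i\ge1$, then $u=[\lambda(0,e_i)]=(\lambda\mu)\cdot w$. If $d(\lambda)_i=0$, then $v\in W$, and $u=\lambda\cdot(\mu\cdot w)=(\lambda\mu)\cdot w$ by \eqref{eq:assoc}. Thus $Z$ is a category and the degree is additive.

Let $(u,\nu,w)\in Z$ have degree $m+n$. In a factorization $(u,\lambda,v)(v,\mu,w)$ of degrees $m$ and $n$, the value $t(v)$ is determined by $t(v)\equiv t(u)+m_i \pmod 2$, and
\[
2d(\lambda)_i=m_i+t(u)-t(v),\qquad 2d(\mu)_i=n_i+t(v)-t(w).
\]
Both right hand sides are even and at least $-1$, hence nonnegative. So there is exactly one factorization $\nu=\lambda\mu$ with the required degrees. We must then take $v=r(\mu)$ if $t(v)=0$, and $v=\mu\cdot w$ if $t(v)=1$. In the latter case $\mu\cdot w$ is defined, since $w\in V$ forces $d(\mu)_i\ge1$. Hence $(v,\mu,w)\in Z$.

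It remains to check that $(u,\lambda,v)\in Z$ when $u\in W$. If $d(\lambda)_i\ge1$, then $u=\nu\cdot w=[\lambda(0,e_i)]=\lambda\cdot v$. If $d(\lambda)_i=0$, then $t(v)=1$ and $u=\lambda\cdot v$ by \eqref{eq:assoc}. This proves unique factorization.

The triples with both ends in $V$ form a copy of $\Lambda$, and those with both ends in $W$ form a copy of $\Lambda_\sim$. The edges of colour $i$ are $(r(\alpha),r(\alpha),[\alpha])$ and $([\alpha],\alpha,s(\alpha))$ for $\alpha\in\Lambda^{e_i}$. Hence every vertex is the range and the source of an edge of each colour, and $Z$ is bipartite in colour $i$ with $Z_V\cong\Lambda$ and $Z_W\cong\Lambda_\sim$.
\end{proof}

\section{Decomposition of topological conjugacies}

In this section we prove the converse of Proposition \ref{prop:EEconj}. We first construct $k$-graphs from suitable partitions of $\XL$.

\begin{definition}\label{def:Markov}
A locally constant map $f$ from $\XL$ to a finite set is a \emph{Markov labelling} if, whenever $f(x)=f(y)$, we have $x(0)=y(0)$ and the point $z=[x,y]$ satisfies
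\begin{equation}\label{eq:Markov}
f(\sigma^mz)=f(\sigma^mx)\quad(m\le0),\qquad f(\sigma^nz)=f(\sigma^ny)\quad(n\ge0).
\end{equation}
\end{definition}

For a Markov labelling $f$ and $n\in\Zp^k$ we put
\[
\langle x\rangle^f_n=\bigl(f(x),\,x(0,n),\,f(\sigma^nx)\bigr),\qquad
\Lambda_f^n=\{\langle x\rangle^f_n : x\in\XL\}.
\]
We identify $\Lambda_f^0$ with the set of values of $f$. The range and source of a triple are its first and third entries, and we compose by $(u,\lambda,v)(v,\mu,w)=(u,\lambda\mu,w)$.

\begin{lemma}\label{lem:Lf}
$\Lambda_f=\bigsqcup_n\Lambda_f^n$ is a $k$-graph, and
\[
c_f:\XL\to\bar X_{\Lambda_f},\qquad c_f(x)(m,n)=\langle\sigma^mx\rangle^f_{n-m},
\]
is a topological conjugacy. If $f(x)=f(y)$, then $c_f([x,y])=[c_f(x),c_f(y)]$.
\end{lemma}

\begin{proof}
We drop the superscript $f$. We first show that
\begin{equation}\label{eq:inner}
\langle x\rangle_n=\langle y\rangle_n\quad\Longrightarrow\quad f(\sigma^mx)=f(\sigma^my)\quad\text{for }0\le m\le n.
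\end{equation}
Put $z=[x,y]$. Since $x(0,n)=y(0,n)$, \eqref{eq:splice} shows that $\sigma^nz=[\sigma^nx,\sigma^ny]$. Applying \eqref{eq:Markov} to the pair $x,y$ gives $f(\sigma^mz)=f(\sigma^my)$. Applying it to the pair $\sigma^nx,\sigma^ny$ gives $f(\sigma^mz)=f(\sigma^mx)$. This proves \eqref{eq:inner}.

Next let $\langle x\rangle_m$ and $\langle y\rangle_n$ be composable, so that $f(\sigma^mx)=f(y)$. By \eqref{eq:Markov}, the point $w=\sigma^{-m}[\sigma^mx,y]$ satisfies
\[
\langle w\rangle_m=\langle x\rangle_m,\qquad \langle\sigma^mw\rangle_n=\langle y\rangle_n .
\]
So the product is $\langle w\rangle_{m+n}$, which lies in $\Lambda_f$. Every $\langle x\rangle_{m+n}$ factors as $\langle x\rangle_m\langle\sigma^mx\rangle_n$. Any other factorization with these degrees has the form $\langle w\rangle_m\langle\sigma^mw\rangle_n$ with $\langle w\rangle_{m+n}=\langle x\rangle_{m+n}$, and it equals the first one by \eqref{eq:inner}. The vertex $f(x)$ is the range of $\langle x\rangle_n$ and the source of $\langle\sigma^{-n}x\rangle_n$. Thus $\Lambda_f$ is a $k$-graph.

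The map $c_f$ is continuous, injective and equivariant. Its image is compact and meets every cylinder set, so it is surjective. The last assertion follows directly from \eqref{eq:Markov}.
\end{proof}

Let $f$ and $g$ be Markov labellings such that $g(x)$ determines $f(x)$. We say that $g$ is a \emph{forward refinement} of $f$ in colour $i$ if $\langle x\rangle^f_{e_i}$ determines $g(x)$. It is a \emph{backward refinement} in colour $i$ if $\langle\sigma^{-e_i}x\rangle^f_{e_i}$ determines $g(x)$.

\begin{lemma}\label{lem:step}
If $g$ is a forward (resp.\ backward) refinement of $f$ in colour $i$, then $\Lambda_g$ is isomorphic to an in-splitting (resp.\ out-splitting) of $\Lambda_f$ in colour $i$. Under this isomorphism, $c_g\circ c_f^{-1}$ is the splitting code.
\end{lemma}

\begin{proof}
The backward case is the forward case for the opposite graph, so we treat the latter. Define a relation on $\Lambda_f^{e_i}$ by
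\[
\langle x\rangle^f_{e_i}\sim\langle y\rangle^f_{e_i}\iff g(x)=g(y).
\]
It is well defined by hypothesis, and its classes correspond to the values of $g$. It satisfies condition (i) of Definition \ref{def:partition} because $g$ determines $f$.

Let $\alpha\sim\beta$, and let $\zeta\in\Lambda_f^{e_j}$, $j\neq i$, satisfy $s(\zeta)=r(\alpha)$. By Lemma \ref{lem:Lf} we may choose $x,y\in\XL$ with $c_f(x)(-e_j,e_i)=\zeta\alpha$ and $c_f(y)(0,e_i)=\beta$. Then $g(x)=g(y)$, and $z=[x,y]$ satisfies $c_f(z)(-e_j,e_i)=\zeta\beta$. Since $g$ is Markov, $g(\sigma^{-e_j}z)=g(\sigma^{-e_j}x)$. This says that $(\zeta\beta)(0,e_i)\sim(\zeta\alpha)(0,e_i)$. So $\sim$ is an in-partition.

The paths of degree $n$ in $(\Lambda_f)_\sim$ are the pairs $(\langle x\rangle^f_n,g(\sigma^nx))$, and such a pair has range $g(x)$. The pair therefore determines $\langle x\rangle^g_n$, and conversely $\langle x\rangle^g_n$ determines the pair. This bijection preserves degrees, ranges, sources and products, and it carries $\kappa(c_f(x))$ to $c_g(x)$.
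\end{proof}

Now let $h:\XL\to\XG$ be a topological conjugacy. The vertex and the edges of $hx$ at the origin are locally constant functions of $x$. The same is true for $h^{-1}$, and a path is determined by its vertices and edges. Hence there are $M,N\in\Zp^k$ such that, for all $m\le n$,
\begin{equation}\label{eq:radius}
\begin{aligned}
x(m-M,n+N)&\ \text{ determines }\ (hx)(m,n),\\
(hx)(m-M,n+N)&\ \text{ determines }\ x(m,n).
\end{aligned}
\end{equation}
For $a,b\in\Zp^k$ we put
\[
f_{a,b}(x)=x(-a,b),\qquad g_{a,b}(x)=\bigl(x(-M,N),\,(hx)(-a,b)\bigr).
\]

\begin{lemma}\label{lem:boxes}
The maps $f_{a,b}$ and $g_{a,b}$ are Markov labellings of $\XL$. In each of the two families, replacing $b$ by $b+e_i$ is a forward refinement in colour $i$, and replacing $a$ by $a+e_i$ is a backward refinement in colour $i$.
\end{lemma}

\begin{proof}
That $f_{a,b}$ is Markov follows from \eqref{eq:splice}. Suppose that $g_{a,b}(x)=g_{a,b}(y)$, and put $z=[x,y]$. By \eqref{eq:splice}, $z$ agrees with $x$ on $\{n\le N\}$ and with $y$ on $\{n\ge-M\}$. By \eqref{eq:radius}, $hz$ agrees with $hx$ on $\{n\le0\}$ and with $hy$ on $\{n\ge0\}$. Thus $hz=[hx,hy]$. Applying \eqref{eq:splice} in $\Lambda$ and in $\Gamma$, we obtain \eqref{eq:Markov} for $g_{a,b}$.

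Since $x(-a,n+b)=x(-a,0)\,x(0,n)\,x(n,n+b)$, the triple $\langle x\rangle_n^{f_{a,b}}$ and the path $x(-a,n+b)$ determine each other. In the same way $\langle x\rangle_n^{g_{a,b}}$ determines $x(-M,n+N)$. Hence it determines $(hx)(0,n)$ by \eqref{eq:radius}, and then also $(hx)(-a,n+b)$. So
\begin{equation}\label{eq:info}
\langle x\rangle_n^{g_{a,b}}\ \text{ and }\ \bigl(x(-M,n+N),(hx)(-a,n+b)\bigr)\ \text{ determine each other.}
\end{equation}
Taking $n=e_i$, at the points $x$ and $\sigma^{-e_i}x$, gives the assertions on refinements.
\end{proof}

\begin{proposition}\label{prop:decomp}
Let $h:\XL\to\XG$ be a topological conjugacy. There are a $k$-graph $\Omega$ and finite sequences of splittings and isomorphisms from $\Lambda$ to $\Omega$ and from $\Gamma$ to $\Omega$, whose composed codes $\kappa_\Lambda$ and $\kappa_\Gamma$ satisfy
\[
h=\kappa_\Gamma^{-1}\circ\kappa_\Lambda .
\]
If \eqref{eq:radius} holds with $M=0$, all these splittings may be taken to be in-splittings.
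\end{proposition}

\begin{proof}
For $f=f_{0,0}$ we have $\Lambda_f=\Lambda$ and $c_f=\id$. Increasing one coordinate at a time, we pass from $f_{0,0}$ to $f_{M,N}$. By \eqref{eq:radius}, the labellings $f_{M,N}$ and $g_{0,0}$ have the same level sets, so they define the same $k$-graph and the same code. We then pass from $g_{0,0}$ to $g=g_{2M,2N}$. By Lemmas \ref{lem:step} and \ref{lem:boxes}, $\Omega=\Lambda_g$ is obtained from $\Lambda$ by splittings, with composed code $c_g$.

Similarly, let $f'(y)=y(-2M,2N)$ for $y\in\XG$. Then $\Gamma_{f'}$ is obtained from $\Gamma$ by splittings, with composed code $c_{f'}$. By \eqref{eq:radius}, the path $(hx)(-2M,n+2N)$ determines $x(-M,n+N)$. By \eqref{eq:info} and the surjectivity of $h$, the correspondence
\[
\langle x\rangle_n^g\longmapsto\langle hx\rangle_n^{f'}
\]
is therefore a bijection from $\Lambda_g$ onto $\Gamma_{f'}$. It is an isomorphism of $k$-graphs and carries $c_g(x)$ to $c_{f'}(hx)$. If $M=0$, only forward refinements were used.
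\end{proof}

We now obtain the first main result.

\begin{theorem}\label{thm:main}
For $k$-graphs $\Lambda$ and $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $(\XL,\sigma)$ and $(\XG,\sigma)$ are topologically conjugate.
\item $\Lambda$ and $\Gamma$ are strong shift equivalent.
\item Up to isomorphism, one and the same $k$-graph is obtained from $\Lambda$ and from $\Gamma$ by finitely many in-splittings and out-splittings, each in one colour.
\end{enumerate}
Every conjugacy is a composition of splitting codes, their inverses, and maps induced by isomorphisms of $k$-graphs.
\end{theorem}

\begin{proof}
Proposition \ref{prop:decomp} gives (i) $\Rightarrow$ (iii) and the last statement. Proposition \ref{prop:splitEE} gives (iii) $\Rightarrow$ (ii), and Proposition \ref{prop:EEconj} gives (ii) $\Rightarrow$ (i).
\end{proof}

\begin{theorem}\label{thm:onesided}
The one-sided shifts $(X_\Lambda,\sigma)$ and $(X_\Gamma,\sigma)$ are topologically conjugate if and only if, up to isomorphism, one and the same $k$-graph is obtained from $\Lambda$ and from $\Gamma$ by finitely many in-splittings, each in one colour. Every one-sided conjugacy is a composition of in-splitting codes, their inverses, and maps induced by isomorphisms of $k$-graphs.
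\end{theorem}

\begin{proof}
The if part is contained in Lemma \ref{lem:split}. Let $h^+:X_\Lambda\to X_\Gamma$ be a conjugacy. For $x\in\XL$, let $x^+\in X_\Lambda$ be its restriction to $\Zp^k$. The formula
\[
(hx)(m,n)=h^+\bigl((\sigma^mx)^+\bigr)(0,n-m)
\]
defines a conjugacy $h:\XL\to\XG$, whose inverse comes from $(h^+)^{-1}$ in the same way. By the continuity of $h^+$ and its inverse, \eqref{eq:radius} holds with $M=0$. So Proposition \ref{prop:decomp} writes $h$ in terms of in-splitting codes and isomorphisms. All these maps commute with $x\mapsto x^+$, which is surjective. Hence the decomposition descends to $h^+$.
\end{proof}

We note that no colour can be omitted from these theorems.

\begin{proposition}\label{prop:colours}
Let $k\ge2$ and fix $i$. Elementary equivalences in the colours different from $i$ do not generate conjugacy.
\end{proposition}

\begin{proof}
Consider an elementary equivalence in a colour $j\ne i$, and let $P$ and $Q$ be the products of the $A_l$ and of the $B_l$ over $l\ne i,j$. By \eqref{eq:matrices},
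\[
\tr(PA_j)=\tr(PCD)=\tr(CQD)=\tr(QB_j).
\]
So the trace of $\prod_{l\ne i}A_l$ is preserved. Let $\Lambda$ be the product of $k$ copies of the $1$-graph with one vertex and two edges. For $\Lambda$ this trace is $2^{k-1}$. Equality is an in-partition in colour $i$. The resulting in-splitting has two vertices, and its coordinate matrix in each colour $l\neq i$ is twice the identity. Its trace is therefore $2^k$.
\end{proof}

\section{Behavior of the number of vertices}

In this section we show that large jumps in the number of vertices are unavoidable. We first take $k=2$. We draw colour $1$ horizontally and colour $2$ vertically, so that a path of degree $\one$ is a square.

A $2$-graph $\Lambda$ with one vertex will be called \emph{complete} if any two adjacent sides of a square can be prescribed arbitrarily and determine the square. For two of the four corners this is the factorization property. These objects are the one-vertex complete square complexes of \cite{Wise}, and their shifts include tiling systems studied by S. Mozes \cite{Mozes}. Filling in squares one at a time, we see that a rectangle, a half-plane or the whole plane is determined by one of its rows and one of its columns, and that these can be prescribed arbitrarily.

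We fix a complete $\Lambda$ and put $p=|\Lambda^{e_1}|$ and $q=|\Lambda^{e_2}|$. A homeomorphism $T$ is called transitive if for all nonempty open sets $U,U'$ there is $t\ge0$ with $T^tU\cap U'\ne\emptyset$.

\begin{lemma}\label{lem:degree}
Suppose that $\sigma^{e_2}$ is transitive on $\XL$, and let $h:\XL\to\XG$ be a topological conjugacy. Then $|v\Gamma^{e_1}|\ge p$ and $|\Gamma^{e_1}v|\ge p$ for every $v\in\Gamma^0$.
\end{lemma}

\begin{proof}
For $x\in\XL$ and $j\in\Z$, let $L_j(x)$ be the set of points which agree with $x$ on the half-plane $\{n_1\le j\}$. Put $L(x)=\bigcup_jL_j(x)$. By completeness, a point of $L_j(x)$ is given by an arbitrary continuation of any one fixed row to the right of $j$. In particular $L_j(x)$ is the disjoint union of $p$ sets of the form $L_{j+1}(y)$. Hence $\nu(L_j(y))=p^{-j}$ extends to an additive function $\nu$ on finite unions of such sets. We have
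\[
\sigma^{e_2}L_j(y)=L_j(\sigma^{e_2}y),\qquad \sigma^{e_1}L_j(y)=L_{j-1}(\sigma^{e_1}y).
\]
So $\sigma^{e_2}$ preserves $\nu$, and $\sigma^{e_1}$ multiplies it by $p$. Define
\[
\tau(x)=\{y\in L(x) : (hy)(m,0)=(hx)(m,0)\text{ for all }m\le0\}.
\]
Choose an integer $R\ge1$ such that \eqref{eq:radius} holds with $M=N=R\one$.

We first show that $\nu(\tau(x))$ is defined. If $y\in\tau(x)$, then $L_R(y)\subset\tau(x)$ by the first line of \eqref{eq:radius}. By the second line, $y$ agrees with $x$ on the quadrant $\{n\le-R\one\}$. It also agrees with $x$ on some left half-plane. The two points thus share a row and a column of the half-plane $\{n_1\le-R\}$, so $y\in L_{-R}(x)$. Therefore $\tau(x)$ is a nonempty union of some of the $p^{2R}$ sets $L_R(y)$ contained in $L_{-R}(x)$. These sets are indexed by the row segments $w=y(-Re_1,Re_1)$. We put $\varphi(x)=\nu(\tau(x))>0$.

We next show that $\varphi$ is locally constant. For $y\in L_{-R}(x)$, the points $hy$ and $hx$ agree on $\{n_1\le-2R\}$. For $m\le-2Re_1$ we have
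\[
(hy)(m,0)=(hy)(m,-2Re_1)\,(hy)(-2Re_1,0).
\]
So $y\in\tau(x)$ if and only if $(hy)(-2Re_1,0)=(hx)(-2Re_1,0)$. The left hand side is determined by the restriction of $y$ to the rectangle $[-3R,R]\times[-R,R]$. By completeness, this restriction is determined by $w$ and by the restriction of $x$ to $[-3R,-R]\times[-R,R]$. Hence the number of admissible $w$ depends only on a fixed finite part of $x$.

Two points which agree on $\{n\le e_2\}$ agree on $\{n\le0\}$. Hence $\sigma^{-e_2}\tau(\sigma^{e_2}x)\subset\tau(x)$, and so
\[
\varphi(\sigma^{e_2}x)\le\varphi(x).
\]
The set on which $\varphi$ attains its minimum is thus nonempty, clopen and forward invariant under $\sigma^{e_2}$. By transitivity it is all of $\XL$. So $\varphi$ is a constant $c>0$.

Finally let $v\in\Gamma^0$, and choose $x$ with $(hx)(0)=v$. Two points $y,y'\in\tau(x)$ satisfy $(hy)(0,e_1)=(hy')(0,e_1)$ exactly when $y'\in\sigma^{-e_1}\tau(\sigma^{e_1}y)$. The sets $\sigma^{-e_1}\tau(\sigma^{e_1}y)$, $y\in\tau(x)$, therefore partition $\tau(x)$. Each of them has $\nu$-value $c/p$, so there are exactly $p$ of them. They give $p$ different edges of colour $1$ with range $v$.

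The opposite graph $\Lambda^{\mathrm{op}}$ is complete, and the inverse of a transitive map is transitive. Applying the above to $\Lambda^{\mathrm{op}}$ and $\Gamma^{\mathrm{op}}$ gives $|\Gamma^{e_1}v|\ge p$.
\end{proof}

We use the following standard facts about a nonnegative integer matrix $A$ without zero rows or columns (see \cite{LM}, \cite{Parry}). Its edge shift has entropy equal to the logarithm of the spectral radius, and it is transitive exactly when $A$ is irreducible. Suppose that $A$ is irreducible. If all row sums are at least the spectral radius, then they are all equal to it, and likewise for columns. The edge shift has a unique measure of maximal entropy. This measure gives the mass $l_vr_v$ to the set of paths through $v$ at time $0$, where $l$ and $r$ are the left and right Perron vectors with $\sum_vl_vr_v=1$.

\begin{proposition}\label{prop:count}
Let $\Lambda$ be complete, and suppose that $\sigma^{e_1}$ and $\sigma^{e_2}$ are transitive on $\XL$. If $(\XG,\sigma)$ is conjugate to $(\XL,\sigma)$, then $|\Gamma^0|$ divides a power of $pq$.
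\end{proposition}

\begin{proof}
Let $B_1,B_2$ be the coordinate matrices of $\Gamma$. By Lemma \ref{lem:degree}, applied in both colours, all row and column sums of $B=B_1B_2$ are at least $pq$. The edge shift of $B$ is $(\XG,\sigma^{\one})$. It is conjugate to $(\XL,\sigma^{\one})$, which is the full shift on $pq$ symbols. Hence $B$ is irreducible with spectral radius $pq$, and all its row and column sums equal $pq$. Both Perron vectors are then constant. So the measure of maximal entropy gives the mass $1/|\Gamma^0|$ to the clopen set $\{y\in\XG: y(0)=v\}$.

By uniqueness, the conjugacy carries this measure to the uniform Bernoulli measure. The latter takes values in $\Z[1/pq]$ on clopen sets. Therefore $1/|\Gamma^0|\in\Z[1/pq]$.
\end{proof}

We now give examples. They are affine bireversible automata of the kind studied in \cite{BDR} and \cite{SS}. Let $p$ be an odd prime. Let $\Lambda_p$ have one vertex, edges $\alpha_a$ of colour $1$ and edges $\beta_b$ of colour $2$, for $a,b\in\F_p$, with
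\begin{equation}\label{eq:rule}
\alpha_a\,\beta_{a-b}=\beta_b\,\alpha_{a+b}.
\end{equation}
Thus the square with bottom $a$ and left side $b$ has top $a+b$ and right side $a-b$. Any two of the linear forms $a$, $b$, $a+b$, $a-b$ are independent. Hence \eqref{eq:rule} is a bijection between the two kinds of two-coloured paths of length two. It defines a $2$-graph by \cite[Section 6]{KP1}, and this $2$-graph is complete.

\begin{lemma}\label{lem:mixing}
Both $\sigma^{e_1}$ and $\sigma^{e_2}$ are transitive on $\bar X_{\Lambda_p}$.
\end{lemma}

\begin{proof}
Fix $n\ge1$, and encode a row $(a_0,\dots,a_{n-1})$ by $F=\sum_la_lz^l$ in $\F_p[z]/(z^n)$. Place a row of squares on it, with leftmost side $b$. The vertical sides satisfy $b_0=b$ and $b_{l+1}=a_l-b_l$. So $G=\sum_{l<n}b_lz^l$ equals $(b+zF)/(1+z)$, and the new top row is
\[
F+G=uF+\frac{b}{1+z},\qquad u=1+\frac{z}{1+z}.
\]
After $n$ such steps, with leftmost sides $b^{(1)},\dots,b^{(n)}$, the top row is
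\[
u^nF+\frac1{1+z}\sum_{l=1}^nb^{(l)}u^{n-l}.
\]
Since $u-1$ is $z$ times a unit, the elements $1,u,\dots,u^{n-1}$ form a basis of $\F_p[z]/(z^n)$. Hence every row can be reached from $F$. Any two rectangles of width $n$ can therefore be stacked, with $n$ rows of squares between them, to form one rectangle. This shows that $\sigma^{e_2}$ is transitive.

For $\sigma^{e_1}$, encode a column by $G$ and attach a column of squares with bottom side $a$. The horizontal sides satisfy $a_0=a$ and $a_{l+1}=a_l+b_l$, so $F=(a+zG)/(1-z)$. The new column is
\[
F-G=u'G+\frac{a}{1-z},\qquad u'=-1+\frac{z}{1-z}.
\]
As $u'+1$ is $z$ times a unit, the same argument applies.
\end{proof}

For $k\ge2$, let $\Lambda_{p,k}$ be the $k$-graph obtained from $\Lambda_p$ by adding one edge in each colour $j\ge3$, commuting with all the edges. We thus reach the second main result.

\begin{theorem}\label{thm:rigid}
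Let $k\ge2$ and let $p$ be an odd prime. The numbers of vertices of the $k$-graphs whose two-sided shift is conjugate to that of $\Lambda_{p,k}$ are exactly $1,p,p^2,\dots$.
\end{theorem}

\begin{proof}
The labelling $f(x)=x(0,le_1)$ gives a $k$-graph with $p^l$ vertices, whose shift is conjugate to that of $\Lambda_{p,k}$ by Lemmas \ref{lem:Lf} and \ref{lem:boxes}. For $k=2$ the converse follows from Proposition \ref{prop:count} and Lemma \ref{lem:mixing}.

Let $k\ge3$, and let $\Gamma$ have a shift conjugate to that of $\Lambda_{p,k}$. Then $\sigma^{e_j}=\id$ on $\XG$ for $j\ge3$. So any two composable edges of colour $j$ in $\Gamma$ are equal. It follows that the edges of colour $j$ consist of exactly one loop at each vertex. Let $\Gamma'$ be the $2$-graph of paths in the colours $1$ and $2$. Restriction to the first two coordinates is an injective map $\XG\to\bar X_{\Gamma'}$. Its image is compact and dense, so it is a conjugacy of $\Z^2$-actions. The same holds for $\Lambda_{p,k}$ and $\Lambda_p$. Hence $|\Gamma^0|=|(\Gamma')^0|$ is a power of $p$ by the case $k=2$.
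\end{proof}

\begin{corollary}\label{cor:nolocal}
Let $k\ge2$ and $c\ge1$. Consider any family of moves on $k$-graphs which preserve the conjugacy class of the two-sided shift and change the number of vertices by a factor between $1/c$ and $c$. There are two $k$-graphs whose one-sided shifts, and hence two-sided shifts, are conjugate, but which are not connected by these moves and their inverses. This applies in particular to the in-splitting of \cite{EFG} together with its opposite move.
\end{corollary}

\begin{proof}
Take an odd prime $p>c$. By Theorem \ref{thm:rigid}, every $k$-graph reached from $\Lambda_{p,k}$ by the moves and their inverses has one vertex. The in-splitting of $\Lambda_{p,k}$ by the equality relation in colour $1$ has $p$ vertices, and its shifts are conjugate to those of $\Lambda_{p,k}$ by Lemma \ref{lem:split}. The last statement follows from Remark \ref{rem:EFG}, with $c=2$.
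\end{proof}

\section{Strong shift equivalence and gauge actions on $C^*(\Lambda)$}

The algebra $C^*(\Lambda)$ is the universal $C^*$-algebra generated by partial isometries $S_\lambda$, $\lambda\in\Lambda$, such that the $S_v$, $v\in\Lambda^0$, are mutually orthogonal projections and
\[
S_\lambda S_\mu=S_{\lambda\mu},\qquad S_\lambda^*S_\lambda=S_{s(\lambda)},\qquad
S_v=\sum_{\lambda\in v\Lambda^n}S_\lambda S_\lambda^* ,
\]
where $s(\lambda)=r(\mu)$ in the first relation. It is the closed span of the elements $S_\mu S_\nu^*$ with $s(\mu)=s(\nu)$. The diagonal $\D_\Lambda$ is the closed span of the projections $S_\mu S_\mu^*$. The gauge action of $\T^k$ is given by $\rho^\Lambda_t(S_\lambda)=t^{d(\lambda)}S_\lambda$.

For $t\in\T^k$, let $t^{(i)}$ be obtained from $t$ by squaring the $i$th coordinate. For $k=1$, the following description by corners is due to K. Matsumoto (\cite{Ma1}, \cite[Section 2]{Ma2}).

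\begin{proposition}\label{prop:corner}
Let $Z$ be bipartite in colour $i$ with parts $V$ and $W$. Put $P_V=\sum_{v\in V}S_v$ and $P_W=\sum_{w\in W}S_w$. Then $P_V$ and $P_W$ are full projections with $P_V+P_W=1$. There is an isomorphism $\Phi:C^*(Z_V)\to P_VC^*(Z)P_V$ such that
\[
\Phi(\D_{Z_V})=P_V\D_Z,\qquad \rho^Z_t\circ\Phi=\Phi\circ\rho^{Z_V}_{t^{(i)}}\quad(t\in\T^k),
\]
and likewise for $W$.
\end{proposition}

\begin{proof}
Each $w\in W$ is the source of an edge $\alpha$ of colour $i$, and $S_w=S_\alpha^*P_VS_\alpha$. So $P_V$ is full, and so is $P_W$ by symmetry.

The elements $S_z$, $z\in Z_V$, satisfy the relations for $Z_V$. They give a homomorphism $\Phi$ into the corner, and it satisfies the stated relation with the gauge actions. The corner is the closed span of the $S_\mu S_\nu^*$ with $r(\mu),r(\nu)\in V$. If $s(\mu)=s(\nu)\in W$, then
\[
S_\mu S_\nu^*=\sum_{\alpha\in s(\mu)Z^{e_i}}S_{\mu\alpha}S_{\nu\alpha}^*
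\]
with $\mu\alpha,\nu\alpha\in Z_V$. Hence $\Phi$ is surjective and $\Phi(\D_{Z_V})=P_V\D_Z$.

The kernel of $t\mapsto t^{(i)}$ therefore acts trivially on the corner. So $\rho^Z$ descends to an action of $\T^k$ on the corner for which $\Phi$ is equivariant. Since $\Phi(S_v)\ne0$ for all $v\in V$, the gauge invariant uniqueness theorem \cite[Theorem 3.4]{KP1} shows that $\Phi$ is injective.
\end{proof}

Let $\K$ be the algebra of compact operators on $\ell^2(\Zp)$, and let $\mathcal C$ be its diagonal subalgebra. Carlsen and Rout \cite{CR} proved the following for row-finite $k$-graphs $\Lambda,\Gamma$ with finitely many vertices and no sinks or sources. The two-sided shifts are conjugate if and only if there is an isomorphism $\Psi:C^*(\Lambda)\otimes\K\to C^*(\Gamma)\otimes\K$ such that
\begin{equation}\label{eq:stable}
\Psi(\D_\Lambda\otimes\mathcal C)=\D_\Gamma\otimes\mathcal C,\qquad
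\Psi\circ(\rho^\Lambda_t\otimes\id)=(\rho^\Gamma_t\otimes\id)\circ\Psi\quad(t\in\T^k).
\end{equation}
We use their theorem only in the next corollary, which follows from it, Theorem \ref{thm:main} and Corollary \ref{cor:nolocal}.

\begin{corollary}\label{cor:cstar}
There is an isomorphism $\Psi$ satisfying \eqref{eq:stable} if and only if $\Lambda$ and $\Gamma$ are strong shift equivalent. This equivalence relation is generated by in-splittings and out-splittings in one colour. For $k\ge2$, it is not generated by any family of moves which change the number of vertices by a bounded factor.
\end{corollary}

\end{document}
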